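\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oa}{\overline{a}}
\newcommand{\oP}{\overline{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A dichotomy for divergence-free drifts]{Homogenization or dissipation for space-time ergodic divergence-free drifts}
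\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diffusive limit of uniformly elliptic equations with a space-time stationary and ergodic, divergence-free drift that is integrable and has locally square integrable realizations. No stream matrix and no mixing are assumed. Either the solutions converge almost surely, in a random moving frame, to the solution of a deterministic heat equation, or they converge almost surely to zero in $L^2$. The first case occurs if and only if correctors with stationary, square integrable gradients exist. It follows that every nonzero limit in law solves a heat equation with spatially homogeneous transport noise, and that convergence to an equation with Brownian noise is equivalent to the annealed central limit theorem for the finite-dimensional distributions of a tracer. This contains a theorem of Fehrman and replaces its hypotheses by a necessary and sufficient condition.
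\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ve\to0$ in the advection-diffusion equation
\begin{equation}\label{eq}
\partial_t\rho^\ve=\nabla\cdot a^\ve\nabla\rho^\ve+\ve^{-1}b^\ve\cdot\nabla\rho^\ve+f\;\;\textrm{in}\;\;\R^d\times(0,T)\;\;\textrm{with}\;\;\rho^\ve(\cdot,0)=g,
\end{equation}
where $g\in L^2(\R^d)$ and $f\in L^2(\R^d\times[0,T])$. The environment is a probability space $(\Omega,\F,\P)$ with a jointly measurable, measure-preserving, ergodic group $\{\tau_{x,t}\}_{(x,t)\in\R^{d+1}}$. For a random variable $F$ we write
\[F(x,t)=F(\tau_{x,t}\omega)\;\;\textrm{and}\;\;F^\ve(x,t)=F(x/\ve,t/\ve^2)\]
for its realization and its rescaled realization. The coefficients $a$ and $b$ are the realizations of a random matrix $A$, which need not be symmetric, and a random vector $B$. Our standing assumption is that, for some $0<\lambda\le\Lambda<\infty$, almost surely,
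\begin{equation}\label{steady}
\begin{gathered}
\lambda\abs{\xi}^2\le A\xi\cdot\xi\;\;\textrm{and}\;\;\abs{A\xi}\le\Lambda\abs{\xi}\;\;\textrm{for every}\;\;\xi\in\R^d,\\
\E[\abs{B}]<\infty,\;\;b\in L^2_{\mathrm{loc}}(\R^{d+1};\R^d),\;\;\textrm{and}\;\;\nabla\cdot b=0.
\end{gathered}
\end{equation}

Let $\F_{\R^d}$ be the $\sigma$-algebra of events invariant under spatial shifts, let $\underline{B}=\E[B|\F_{\R^d}]$, and let $\underline{b}(t)$ be its realization. Fehrman \cite{Feh} studied \eqref{eq} for centered drifts under two further hypotheses. The first is the existence of a stream matrix:
\begin{equation}\label{stream}
B\in L^2(\Omega;\R^d),\;\textrm{and}\;\;\nabla\cdot S=b-\underline{b}\;\;\textrm{for some skew-symmetric}\;\;S\in L^2(\Omega;\R^{d\times d}).
\end{equation}
The second is that the paths $\ve\int_0^{t/\ve^2}\underline{b}$ converge in law to a Brownian motion $W$. Here and below a Brownian motion is centered and may have any covariance matrix, including zero. His theorem states that $\rho^\ve$ then converges in law to the solution of
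\begin{equation}\label{spde}
\partial_t\overline{\rho}=\nabla\cdot\oa\nabla\overline{\rho}+\nabla\overline{\rho}\circ\mathrm{d}W_t+f\;\;\textrm{with}\;\;\overline{\rho}(\cdot,0)=g,
\end{equation}
for a constant matrix $\oa$. We give \eqref{spde} a meaning for every measurable path $W$ by requiring that $\overline{\rho}(x-W_t,t)$ solve the heat equation with coefficient $\oa$, source $f(x-W_t,t)$, and initial datum $g$. For Brownian $W$ this is the Stratonovich solution.

We remove both hypotheses and describe the limit for every drift satisfying \eqref{steady}. Write $a^*$ for the transpose of $a$. Let $\mcH$ be the space of $G\in L^2(\Omega;\R^d)$ for which there almost surely exists a distribution $h$ on $\R^{d+1}$ satisfying
\begin{equation}\label{harm}
\nabla h=G(x,t)\;\;\textrm{and}\;\;-\partial_th=\nabla\cdot a^*\nabla h-b\cdot\nabla h.
\end{equation}
With the convention $\inf\emptyset=\infty$, define the effective diffusivity
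\begin{equation}\label{eff}
\mcE(\xi)=\inf\left\{\E[AG\cdot G]\colon G\in\mcH\;\textrm{and}\;\E[G]=\xi\right\}.
\end{equation}
We call $\mcE$ \emph{finite} if $\mcE(\xi)<\infty$ for every $\xi\in\R^d$. In that case $\mcE(\xi)=\oa\xi\cdot\xi$ for a symmetric matrix $\oa\ge\lambda I$.

\begin{thm}\label{thm_main}
Assume \eqref{steady}.
\begin{enumerate}[(i)]
\item If $\mcE$ is finite, there is a measurable $\R^d$-valued process $w$ on $\Omega$ such that, for $w^\ve(t)=\ve w(t/\ve^2)$, the following holds almost surely. For every $T$, $g$, and $f$, the solution $\rho^\ve$ of \eqref{eq} with source $f(x+w^\ve(t),t)$ satisfies
\[\rho^\ve(x-w^\ve(t),t)\to\tilde\rho(x,t)\;\;\textrm{strongly in}\;\;L^2(\R^d\times[0,T]),\]
where $\partial_t\tilde\rho=\nabla\cdot\oa\nabla\tilde\rho+f$ and $\tilde\rho(\cdot,0)=g$. At each fixed time the convergence holds in $L^2(\R^d)$ in probability.
\item If $\mcE$ is not finite then, almost surely, for every $T$, $g$, $f$, and $t\in(0,T]$, the solution of \eqref{eq} satisfies
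\[\rho^\ve(\cdot,t)\to0\;\;\textrm{strongly in}\;\;L^2(\R^d).\]
\end{enumerate}
\end{thm}

The second theorem identifies the limits in law in the original frame. Fix a smooth probability density $\kappa$ supported in the unit ball. Given $\omega$, the \emph{tracer} $X$ is the Markov process with initial density $\kappa$ whose forward equation is \eqref{eq} with $\ve=1$ and $f=0$. For $a=I$ and regular $b$ it solves $\mathrm{d}X_t=-b(X_t,t)\dd t+\sqrt2\dd\beta_t$, with $\beta$ a standard Brownian motion. Its annealed law is obtained by averaging over $\omega$, and we set $X^\ve_t=\ve X_{t/\ve^2}$.

\begin{thm}\label{thm_law}
Assume \eqref{steady}, and fix $T>0$ and a sequence $\ve\to0$. The following are equivalent.
\begin{enumerate}[(a)]
\item For $f=0$ and some $g$, the $\rho^\ve$ converge in law on $L^2(\R^d\times[0,T])$ to a limit that is not almost surely zero.
\item The annealed finite-dimensional distributions of $X^\ve$ on $[0,T]$ converge to those of a process $\overline{X}$ that is continuous in probability.
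\item $\mcE$ is finite, and the finite-dimensional distributions of $w^\ve$ on $[0,T]$ converge to those of a process $W$ that is continuous in probability.
\end{enumerate}
If they hold then, for every $g$ and $f$, the $\rho^\ve$ converge in law on $L^2(\R^d\times[0,T])$ to the solution of \eqref{spde}. Moreover $\overline{X}$ has the law of $\overline{\beta}-W$, where $\overline{\beta}$ is a Brownian motion with covariance $2\oa$ that is independent of $W$.

In particular, \eqref{eq} homogenizes in law to an equation of the form \eqref{spde} with Brownian noise if and only if (b) holds with $\overline{X}$ a Brownian motion.
\end{thm}

Three comments explain the scope of these results. First, they contain the theorem of \cite{Feh}. A stream matrix forces the first alternative, identifies the frame, and gives uniformity in time.

\begin{thm}\label{thm_stream}
Assume \eqref{steady} and \eqref{stream}. Then $\mcE$ is finite, and Theorem~\ref{thm_main}(i) holds with $w(t)=\int_0^t\underline{b}$ and with almost sure convergence in $C([0,T];L^2(\R^d))$. If these $w^\ve$ converge in law on $C([0,T];\R^d)$ to any process $W$, then the solutions of \eqref{eq} converge in law on $C([0,T];L^2(\R^d))$ to the solution of \eqref{spde}.
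\end{thm}

By the energy estimate, both convergences also hold in the weak topology of $L^2([0,T];H^1(\R^d))$.

Second, transport noise is not tied to \eqref{stream} or to the failure of spatial ergodicity. In Appendix~\ref{sec_ex} we show that the limit \eqref{spde} with Brownian $W$ holds whenever the drift is bounded and centered and the environment has a finite range of dependence in time, whatever the spatial correlations. We also recall a spatially ergodic flow for which $\underline{b}=0$ but $W\neq0$. So $w$ cannot be replaced by $\int_0^t\underline{b}$ in general.

Third, the convergence in Theorem~\ref{thm_main}(i) cannot be made uniform in time. Appendix~\ref{sec_ex} contains a smooth, bounded drift with finite $\mcE$ for which uniform convergence fails in every frame. As for the assumptions, the moment $\E[\abs{B}]$ is used only to prove that no mass is exchanged with infinity, without which bounded solutions of the equation or of its adjoint are not unique.

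\subsection{Elements of the proof}

Without a stream matrix the equation has no stationary flux, and we have no compactness in time in any explicit frame. We therefore do not use perturbed test functions.

Suppose that $\mcE$ is finite, and let $h=x+\phi$ be the harmonic coordinates given by \eqref{harm}. A computation with characteristic functions shows that the image of $\rho^\ve$ under the rescaled map $h^\ve$ converges to a solution of the heat equation. The difficulty is to return to Euclidean coordinates. The corrector $\phi$ is sublinear in space, but it need not be $o(\sqrt t)$ in time. We also do not know where the mass is, and it could a priori split into distant pieces that $h^\ve$ maps to the same region. To exclude this we use an inequality
\[\abs{\phi(x,t)-\phi(y,t)}\le(\Theta_r(x,t)+\Theta_r(y,t))(r+\abs{x-y}),\]
valid at all distances, in which $\Theta_r$ is stationary and tends to zero as $r\to\infty$. By an ergodic theorem along solutions, most of the mass sits at most times where $\Theta_r$ is small. Two such points with nearby harmonic coordinates have nearly the same rescaled corrector, and this common value is $w^\ve(t)$.

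For the other alternative we consider the stationary gradients of solutions of the forward equation. If their means do not span $\R^d$, then some constant unit vector $e$ is orthogonal to all of them. By Hilbert space duality, $e$ is a limit of stationary test fields for the equation. This makes the local averages of $e\cdot\nabla u$ small compared to the local energy, for every solution $u$. An anisotropic Nash argument then shows that solutions decay faster than the heat kernel. Comparing the two arguments shows that forward correctors exist in all directions exactly when backward correctors do, so there is no third case.

\subsection{Overview of the literature}

For steady drifts, homogenization was proved for bounded stream matrices by Osada \cite{Osa}, and for unbounded ones under moment conditions by Oelschl\"ager \cite{Oel}, Avellaneda and Majda \cite{AM}, and Fannjiang and Komorowski \cite{FK97}. The lattice problem is treated by Kozma and T\'oth \cite{KT} and T\'oth \cite{T18}, and recently with relaxed ellipticity by T\'oth \cite{T26}. For time-dependent drifts with a stream matrix we refer to Landim, Olla, and Yau \cite{LOY}, Fannjiang and Komorowski \cite{FK99}, and Komorowski and Olla \cite{KO}. The closest work to ours is \cite{Feh}. Armstrong and Kuusi \cite{AK} and Lau \cite{Lau1,Lau2} treat elliptic and parabolic equations in divergence form under coarse-grained ellipticity conditions.

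Without a stream matrix, central limit theorems are known for Gaussian or Markovian flows that mix in time. See Carmona and Xu \cite{CX}, Komorowski and Papanicolaou \cite{KP}, and Fannjiang and Komorowski \cite{FKM}. Shear flows can be analyzed explicitly and show both diffusive and superdiffusive behavior; see Matheron and de Marsily \cite{MdM} and Majda and Kramer \cite{MK}. Random moving frames appear in the work of Kleptsyna and Piatnitski \cite{KlP} on media that are periodic in space and random in time. These works give sufficient conditions or treat particular classes of flows. We do not know of an earlier dichotomy, or of an earlier necessary and sufficient condition for the limit \eqref{spde}, for general space-time ergodic drifts.

Several of our tools are borrowed. Harmonic coordinates and the environment seen from the particle go back to Kozlov \cite{Koz} and Papanicolaou and Varadhan \cite{PV}. The two-point inequality is a large-scale form of the maximal function estimate for Sobolev functions, which Crippa and De Lellis \cite{CDL} used along incompressible flows. Lemma~\ref{lem_local} is a qualitative relative of the coarse-grained bounds on averaged gradients in \cite{AK}, and the decay argument adapts that of Nash \cite{Nash}.

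\subsection{Organization of the paper}

Section~\ref{sec_sol} constructs the solutions and proves the ergodic theorem along them. The two parts of Theorem~\ref{thm_main} are proved in Sections~\ref{sec_cor} and \ref{sec_diss}, and Theorem~\ref{thm_law} in Section~\ref{sec_law}. Appendix~\ref{sec_stream} proves Theorem~\ref{thm_stream}, and Appendix~\ref{sec_ex} contains the examples.

We assume \eqref{steady} throughout. We write $U_R$ for the ball of radius $R$ about the origin, $\norm{\cdot}_q$ for the norm of $L^q(\R^d)$, $\theta_zg=g(\cdot+z)$, and $\kappa_\ve=\ve^{-d}\kappa(\cdot/\ve)$. By the ergodic theorem we mean the following statement (see \cite[Chapter~6]{Kre}). If $F\in L^q(\Omega)$ with $q\in[1,\infty)$ then, almost surely, $F^\ve\rightharpoonup\E[F]$ weakly in $L^q_{\mathrm{loc}}(\R^{d+1})$ and $F^\ve(\cdot,0)\rightharpoonup\E[F|\F_{\R^d}]$ weakly in $L^q_{\mathrm{loc}}(\R^d)$.

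\section{The solution operator}\label{sec_sol}

This section concerns the forward and backward equations
\begin{equation}\label{fb}
\partial_tu=\nabla\cdot a\nabla u+b\cdot\nabla u\;\;\textrm{and}\;\;-\partial_tv=\nabla\cdot a^*\nabla v-b\cdot\nabla v.
\end{equation}
Solutions are distributional and have locally square integrable gradients. Section~\ref{sec_wp} treats well-posedness, and Section~\ref{sec_erg} the averages of stationary quantities against a solution.

\subsection{Well-posedness}\label{sec_wp}

We begin with a standard chain rule.

\begin{lem}\label{lem_chain}
Let $U$ be a ball and $I$ a compact interval. Let $v_1,\dots,v_n\in L^2(I;H^1(U))$ satisfy $\partial_tv_j=\nabla\cdot J_j+r_j$ with $J_j\in L^2$ and $r_j\in L^1$. Then $v_j\in C(I;L^1_{\mathrm{loc}}(U))$. If $\gamma\in C^2(\R^n)$ has bounded first and second derivatives on the convex hull of the range of $v$, then
\[\partial_t\gamma(v)=\sum_j\Big(\nabla\cdot(\partial_j\gamma(v)J_j)-J_j\cdot\nabla(\partial_j\gamma(v))+\partial_j\gamma(v)r_j\Big).\]
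If every $\partial_j\gamma(v)$ lies in $L^2(I;H^1_0(U))$, this may be integrated over $U$ with no boundary term.
\end{lem}

\begin{proof}
The identity holds for the spatial mollifications $v^\delta$. It passes to the limit because, along a subsequence, $\partial_j\gamma(v^\delta)$ converges boundedly almost everywhere and locally in $L^2(I;H^1)$. The identity for $(1+(v_j^\delta-v_j^{\delta'})^2)^{1/2}-1$ shows that $v_j^\delta$ is Cauchy in $C(I;L^1_{\mathrm{loc}}(U))$. The last claim follows from a cutoff near $\partial U$ and Hardy's inequality.
\end{proof}

\begin{prop}\label{prop_wp}
On an invariant set of full probability there are positive linear operators $P_{s,t}$, $s\le t$, that contract every $L^q(\R^d)$, depend measurably on $\omega$, commute with shifts of the environment, and satisfy
\[P_{r,t}P_{s,r}=P_{s,t}\;\;\textrm{and}\;\;P_{s,t}1=P^*_{s,t}1=1.\]
For $u_0$ in $L^2$ or $L^\infty$, the functions $P_{s,\cdot}u_0$ and $P^*_{\cdot,t}u_0$ solve the forward and backward equations with datum $u_0$. Furthermore, for $c=c(d,\lambda)$,
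\begin{equation}\label{nash}
2\lambda\int_s^\infty\norm{\nabla P_{s,t}u_0}_2^2\dd t\le\norm{u_0}_2^2\;\;\textrm{and}\;\;\norm{P_{s,t}u_0}_\infty\le c(t-s)^{-d/2}\norm{u_0}_1.
\end{equation}
\end{prop}

\begin{proof}
Let $u_0$ be bounded. Solve the forward equation on $U_R$ with zero boundary values and with $b$ replaced by its mollifications. The maximum principle and the energy estimate are uniform in the mollification, so a weak limit $u_R$ is a bounded solution with drift $b$.

At almost every time, $\int b\cdot\nabla v=0$ for all $v\in H^1_0(U_R)$. So the drift disappears when Lemma~\ref{lem_chain} is applied to convex functions of a solution or of a difference of solutions. This gives uniqueness, the comparison principle, the contraction of the $L^q$-norms, and the energy identity. Uniqueness gives weakly continuous dependence on $(a,b)\in L^2_{\mathrm{loc}}$, and hence measurability. Nash's inequality $\norm{v}_2^{2+4/d}\le c\norm{\nabla v}_2^2\norm{v}_1^{4/d}$ gives $\norm{u_R(t)}_2\le c(t-s)^{-d/4}\norm{u_0}_1$. The same holds for the backward equation, whose solution operator is the adjoint by Lemma~\ref{lem_chain} applied to a product. This proves \eqref{nash} on $U_R$.

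For $u_0\ge0$ the $u_R$ increase with $R$, and we let $u=P_{s,\cdot}u_0$ be their limit. By comparison it does not depend on the center of the balls. For a cutoff $\chi\ge0$, testing with $\chi^2u_R$ yields
\begin{equation}\label{cacc}
\int_s^t\int\chi^2\abs{\nabla u_R}^2\le c\norm{u_0}_\infty^2\left(\int\chi^2+\int_s^t\int\abs{\nabla\chi}^2+\abs{b}\chi\abs{\nabla\chi}\right),
\end{equation}
so $u$ is a solution. The estimates, the composition rule, and the duality pass to the monotone limit, and we extend by linearity and density.

Finally, $u=P_{s,\cdot}1\le1$ is stationary in space. By \eqref{cacc} and $\E[\abs{B}]<\infty$, the vector $\E\int_s^t(a\nabla u+bu)$ is well defined, and it is independent of $x$. Testing the equation with $\chi$ and taking expectations gives $\E\int\chi(u(t)-1)=0$. Thus $P_{s,t}1=1$ almost surely for all rational $s<t$, and then for all $s<t$ by continuity and composition. The argument for $P^*_{s,t}$ is the same.
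\end{proof}

\begin{lem}\label{lem_dual}
Let $v$ be bounded on $\R^d\times[s,t]$, with $\nabla v\in L^2_{\mathrm{loc}}$ and
\[\partial_tv+\nabla\cdot a^*\nabla v-b\cdot\nabla v=r\in L^1_{\mathrm{loc}}.\]
Let $u_0\in L^1\cap L^\infty$ satisfy $\int_s^t\int\abs{r}P_{s,\cdot}\abs{u_0}<\infty$, and let $u=P_{s,\cdot}u_0$. Then
\[\int u(t)v(t)-\int u_0v(s)=\int_s^t\int ur.\]
\end{lem}

\begin{proof}
We may take $v$ real and $u_0\ge0$. Suppose first that $v\ge0$, and let $\gamma$ be smooth and convex with $\gamma(0)=\gamma'(0)=0$. By Lemma~\ref{lem_chain},
\[\frac{\mathrm{d}}{\mathrm{d}t}\int_{U_R}\gamma(u_R)v=\int_{U_R}\Big(-\gamma''(u_R)v\,a\nabla u_R\cdot\nabla u_R+b\cdot\nabla(\gamma(u_R)v)+\gamma(u_R)r\Big)\le\int_{U_R}\gamma(u_R)r.\]
Let $\gamma$ increase to the positive part and then let $R\to\infty$. This proves the claim with ``$\le$'' in place of ``$=$''. For general $v$, apply this inequality to $\sup\abs{v}\pm v$ and use $\int u(t)=\int u_0$.
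\end{proof}

Let $P^\ve_{s,t}$ be the corresponding operators for the rescaled coefficients. Then
\[\rho^\ve(t)=P^\ve_{0,t}g+\int_0^tP^\ve_{s,t}f(s)\dd s\]
is the unique solution of \eqref{eq} in $L^2([0,T];H^1(\R^d))\cap C([0,T];L^2(\R^d))$. Continuity in $L^2$ follows from local continuity, conservation of mass, and density. For uniqueness, let $u$ be a solution in this class with zero data. The bounded function $M\tanh(u/M)$ solves the forward equation up to an error whose $L^1$-norm is $O(1/M)$. Lemma~\ref{lem_dual}, with time reversed, gives $u=0$ as $M\to\infty$.

\subsection{The ergodic theorem along solutions}\label{sec_erg}

By \eqref{nash}, $P_{s,t}$ has a bounded kernel. Define the jointly measurable function
\[k_t(\omega,y)=\limsup_{n\to\infty}\int\kappa_{1/n}(z-y)(P_{0,t}\kappa_{1/n})(z)\dd z.\]
By Lebesgue's differentiation theorem, $k_t(\tau_{x,s}\omega,y-x)$ is a kernel of $P_{s,s+t}$ for every $s$ and every $t>0$. For $F\ge0$ let $\Pi_tF(\omega)=\int k_t(\omega,y)F(y,t)\dd y$, so that
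\begin{equation}\label{pi}
\int(P_{s,s+t}u_0)(y)F(y,s+t)\dd y=\int u_0(x)(\Pi_tF)(x,s)\dd x.
\end{equation}
Proposition~\ref{prop_wp} and stationarity show that $\Pi_t$ is a semigroup with $\Pi_t1=1$ and $\E[\Pi_tF]=\E[F]$. We set $M_LF=\fint_0^L\Pi_tF\dd t$.

\begin{lem}\label{lem_erg}
For $0\le F\in L^1(\Omega)$ we have $M_LF\to\E[F]$ almost surely and in $L^1(\Omega)$ as $L\to\infty$.
\end{lem}

\begin{proof}
The Ces\`aro averages of a positive contraction of $L^1(\Omega)$ and $L^\infty(\Omega)$ converge almost surely and in $L^1$ \cite[Chapter~1]{Kre}. Applied to $\Pi_1$ and $M_1F$, this gives convergence along integers, and then along real $L$ because $F\ge0$. By density it suffices to identify the limit $F'$ for bounded $F$. It satisfies $\Pi_tF'=F'$ for each $t$, and so
\[\E\int k_t(\omega,y)\abs{F'(y,t)-F'}^2\dd y=0.\]
Hence each indicator $F''=\one_{\{F'>\alpha\}}$ is also fixed by every $\Pi_t$. By \eqref{pi}, almost surely $F''(\cdot,s)=P^*_{s,n}F''(\cdot,n)$ for all $n\in\N$ and almost every $s<n$. The realization of $F''$ is therefore a solution of the backward equation with values in $\{0,1\}$. Its gradient vanishes, and then so does its time derivative. By ergodicity $F''$ is deterministic. Therefore $F'=\E[F]$.
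\end{proof}

A \emph{standard family} is a family $u^\ve=P^\ve_{0,\cdot}g^\ve$ in which either $g^\ve=g$ is a fixed probability density in $C_c(\R^d)$, or $g^\ve=\kappa_\ve$. We denote the latter family by $p^\ve$. Thus $p^\ve(x,t)=\ve^{-d}p(x/\ve,t/\ve^2)$, where $p=P_{0,\cdot}\kappa$ is the density of the tracer.

\begin{prop}\label{prop_erg}
Let $u^\ve$ be a standard family, and let $\mathcal{G}$ be a countable set of nonnegative integrable random variables. There are solutions $0\le u^\ve_N\le u^\ve$, $N\in\N$, such that almost surely
\[\lim_{N\to\infty}\limsup_{\ve\to0}\sup_{t\ge0}\norm{u^\ve(t)-u^\ve_N(t)}_1=0\;\;\textrm{and}\;\;\limsup_{\ve\to0}\int_0^T\int u^\ve_NF^\ve\le T\E[F],\]
the latter for all $N$, $T$, and $F\in\mathcal{G}$. In particular, for bounded $F\ge0$, almost surely,
\begin{equation}\label{occ}
\limsup_{\ve\to0}\int_0^T\int u^\ve F^\ve\le T\E[F].
\end{equation}
\end{prop}

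\begin{proof}
By Lemma~\ref{lem_erg} and Egorov's theorem there are increasing events $\Omega_N$ with $\P(\Omega_N)\to1$ on which $M_LF\to\E[F]$ uniformly, for each $F\in\mathcal{G}$. Let $u^\ve_N$ be the solution with datum $g^\ve\one_{\Omega_N}^\ve(\cdot,0)$. By \eqref{pi},
\[\int_0^T\int u^\ve_NF^\ve\le T\sup_{\Omega_N}M_{T/\ve^2}F.\]
The mass of $u^\ve-u^\ve_N$ is constant in time. As $\ve\to0$ it converges to $\P(\Omega_N^c|\F_{\R^d})$ if $g^\ve=g$, and it equals $\int\kappa\one_{\Omega_N^c}(\cdot,0)$ if $g^\ve=\kappa_\ve$. Both quantities decrease to zero almost surely.
\end{proof}

\section{The proof of homogenization}\label{sec_cor}

Throughout this section $\mcE$ is finite. Section~\ref{sec_cors} introduces the correctors, Section~\ref{sec_harm} proves homogenization in harmonic coordinates, and Section~\ref{sec_frame} constructs $w$ and proves Theorem~\ref{thm_main}(i).

\subsection{The correctors and the homogenized coefficient}\label{sec_cors}

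A field $G$ lies in $\mcH$ if and only if the space-time field $(G,b\cdot G-\nabla\cdot a^*G)$ is almost surely curl-free. Convergence in $L^2(\Omega)$ implies, along a subsequence, almost sure convergence of realizations in $L^2_{\mathrm{loc}}$. So $\mcH$ is a closed subspace. The infimum \eqref{eff} is therefore attained at a unique $G_\xi$, which is linear in $\xi$. This defines $\oa$, and $\oa\ge\lambda I$ by Jensen's inequality.

Let $h=(h_1,\dots,h_d)$ solve \eqref{harm} with $\nabla h_i=G_{e_i}$. The equation shows that $\int\kappa h(\cdot,t)$ is absolutely continuous in $t$. So $h\in L^2_{\mathrm{loc}}$ by Poincar\'e's inequality, and $h\in C(\R;L^1_{\mathrm{loc}})$ by Lemma~\ref{lem_chain}. It is unique up to a constant, which we fix by
\[h=x+\phi\;\;\textrm{and}\;\;\int\kappa\phi(\cdot,0)=0.\]
These functions are not stationary, and we rescale them as $\phi^\ve(x,t)=\ve\phi(x/\ve,t/\ve^2)$ and $h^\ve=x+\phi^\ve$. Let $\Phi$ be the random matrix with rows $G_{e_i}-e_i$. The identity
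\begin{equation}\label{slice}
\nabla\phi(\cdot,t)=\Phi(\cdot,t)\;\;\textrm{in}\;\;L^2_{\mathrm{loc}}(\R^d)
\end{equation}
holds almost surely for almost every $t$. Its probability does not depend on $t$, so it also holds almost surely for each fixed $t$.

\begin{lem}\label{lem_two}
There are random variables $\Theta_r$, $r\in\N$, decreasing to zero almost surely, such that whenever \eqref{slice} holds we have, for all $r$ and all Lebesgue points $x,y$ of $\phi(\cdot,t)$,
\begin{equation}\label{two}
\abs{\phi(x,t)-\phi(y,t)}\le(\Theta_r(x,t)+\Theta_r(y,t))(r+\abs{x-y}).
\end{equation}
Furthermore, $\phi^\ve(\cdot,0)\to0$ in $L^2_{\mathrm{loc}}(\R^d)$ almost surely.
\end{lem}

\begin{proof}
We first show that $\E[\Phi|\F_{\R^d}]=0$. Fix $i$ and $t$, and let $H=\int\kappa(\phi_i(\cdot,t)-\phi_i(\cdot,0))$. Since $\phi$ is determined up to a constant,
\[H(x,0)=\int\kappa(y)(\phi_i(x+y,t)-\phi_i(x+y,0))\dd y.\]
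The gradient of this function is the realization of $H'=\int\kappa(\Phi_i(\cdot,t)-\Phi_i(\cdot,0))\in L^2(\Omega;\R^d)$. Let $Y$ be bounded and $\F_{\R^d}$-measurable. The function $\E[YM\tanh(H(x,0)/M)]$ is independent of $x$. Differentiating and letting $M\to\infty$ gives $\E[YH']=0$. Hence $\E[Y\Phi(x,t)]$ is independent of $(x,t)$. Averaging over large boxes yields $\E[Y\Phi]=\E[Y]\E[\Phi]=0$.

Now define
\[\Theta_r=\sup_{R\ge r}\left(\fint_0^R\abs{\int\kappa(z)\Phi(\sigma z,0)z\dd z}\dd\sigma+\sup_{\abs{y}\le1}\abs{\int\kappa(z-y)\Phi(Rz,0)\dd z}\right).\]
Almost surely, $\Phi(R\,\cdot,0)\rightharpoonup0$ in $L^2_{\mathrm{loc}}$ as $R\to\infty$. The first integrand has bounded expectation, so it is almost surely integrable on bounded intervals. The functions $\kappa(\cdot-y)$, $\abs{y}\le1$, form a compact subset of $L^2$. Therefore $\Theta_r\to0$.

Let $\phi_\sigma(x)=\int\kappa(z)\phi(x+\sigma z,t)\dd z$ and $R=r+\abs{x-y}$. Integrating $\partial_\sigma\phi_\sigma$ over $(0,R)$ bounds $R^{-1}\abs{\phi_R-\phi}$, at $x$ and at $y$, by the first term above. Integrating $\nabla\phi_R$ from $x$ to $y$ bounds $R^{-1}\abs{\phi_R(x)-\phi_R(y)}$ by the second term, evaluated at $(x,t)$. This proves \eqref{two}.

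For the last claim, fix a Lebesgue point $y$ with $\Theta_r(y,0)\to0$. Then
\[\abs{\phi^\ve(x,0)}\le\ve\abs{\phi(y,0)}+(\Theta^\ve_r(x,0)+\Theta_r(y,0))(\ve r+\abs{x-\ve y}).\]
The ergodic theorem for $1\wedge\Theta_r$ shows that $\phi^\ve(\cdot,0)\to0$ locally in measure. The gradients are bounded in $L^2_{\mathrm{loc}}$, so the convergence holds in $L^2_{\mathrm{loc}}$.
\end{proof}

\subsection{The solution in harmonic coordinates}\label{sec_harm}

\begin{prop}\label{prop_char}
Let $u^\ve$ be a standard family, let $\xi\in\R^d$, and let $T>0$. Almost surely,
\[\lim_{\ve\to0}\sup_{t\in[0,T]}\abs{\int u^\ve(t)e^{i\xi\cdot h^\ve(t)}-e^{-t\oa\xi\cdot\xi}\int g^\ve e^{i\xi\cdot x}}=0.\]
\end{prop}

\begin{proof}
Let $Q=AG_\xi\cdot G_\xi$, so that $\E[Q]=\oa\xi\cdot\xi$. By Lemma~\ref{lem_chain}, $v=e^{i\xi\cdot h^\ve}$ satisfies the rescaled equation of Lemma~\ref{lem_dual} with $r=-Q^\ve v$. Apply Proposition~\ref{prop_erg} to the set consisting of $Q$ and of
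\[F_{K,n}=(Q-K)_++\abs{M_n(Q\wedge K)-\E[Q]}\;\;\textrm{for}\;\;K,n\in\N.\]
Fix $N$ and write $u=u^\ve_N$. For small $\ve$ we have $\int_0^{T+1}\int uQ^\ve\le c_0$, with $c_0=(T+1)\E[Q]+1$. Set
\[m(t)=\int u(t)v(t)\;\;\textrm{and}\;\;I_t(F)=\int_0^t\int uvF^\ve.\]
Lemma~\ref{lem_dual} gives $m(t)-m(0)=-I_t(Q)$. We will replace $Q$ by its mean.

Let $0\le s<s'\le T+1$, and let $k(x,y)$ be the kernel of $P^\ve_{s,s'}$. We use the Cauchy--Schwarz inequality, then $\abs{v}=1$, and then Lemma~\ref{lem_dual} with datum $u(s)\overline{v(s)}$:
\begin{align*}
\norm{u(s')v(s')-P^\ve_{s,s'}(u(s)v(s))}_1^2&\le\iint u(x,s)k(x,y)\abs{v(y,s')-v(x,s)}^2\dd x\dd y\\
&=2\,\mathrm{Re}\left(\int u(s)-\int v(s')P^\ve_{s,s'}\big(u(s)\overline{v(s)}\big)\right)\le2\int_s^{s'}\int uQ^\ve.
\end{align*}
Take $s'=s+\ve^2\sigma$ with $\ve^2\sigma\le1$, test against $F^\ve(\cdot,s')$ for a bounded $F\ge0$, and integrate over $s\in[0,t]$. By \eqref{pi}, for $t\le T$,
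\[\abs{I_t(F)-I_t(\Pi_\sigma F)}\le\left(2\ve^2\sigma+\ve(2c_0T\sigma)^{1/2}\right)\sup F.\]
Choose $F=Q\wedge K$ and average over $\sigma\in[0,n]$. It follows that
\[\limsup_{\ve\to0}\sup_{t\le T}\abs{I_t(Q-\E[Q])}\le\limsup_{\ve\to0}\int_0^T\int uF^\ve_{K,n}\le T\E[F_{K,n}].\]
By Lemma~\ref{lem_erg}, the right side vanishes as $n\to\infty$ and then $K\to\infty$. Thus $m(t)-m(0)+\E[Q]\int_0^tm\to0$ uniformly on $[0,T]$, and Gr\"onwall's inequality gives $m(t)-e^{-t\E[Q]}m(0)\to0$ uniformly.

Letting $N\to\infty$ gives the same conclusion with $u^\ve$ in place of $u$. Finally, $\int g^\ve(1\wedge\abs{\phi^\ve(\cdot,0)})\to0$. This follows from Lemma~\ref{lem_two} if $g^\ve=g$, and from dominated convergence if $g^\ve=\kappa_\ve$.
\end{proof}

By Fubini's theorem, the conclusion holds almost surely for almost every $\xi$. Since $\one_{\{\abs{y}>L\}}\le c\fint_{\abs{\xi}\le1/L}(1-\cos(\xi\cdot y))\dd\xi$, it follows that, almost surely,
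\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{\ve\to0}\sup_{t\le T}\int u^\ve(t)\one_{\{\abs{h^\ve(t)}>L\}}=0.
\end{equation}

\subsection{The moving frame}\label{sec_frame}

Set $w(0)=0$. For $t>0$, let $w_i(t)$ be the smallest median of $\phi_i(\cdot,t)$ under the probability measure $p(x,t)\dd x$. Then $w$ is jointly measurable, and $w^\ve_i(t)$ is a median of $\phi^\ve_i(\cdot,t)$ under $p^\ve(x,t)\dd x$.

\begin{prop}\label{prop_center}
Let $u^\ve$ be a standard family. The function $t\mapsto\int u^\ve(t)(1\wedge\abs{\phi^\ve(t)-w^\ve(t)})$ converges to zero in $L^1([0,T])$ almost surely, and at each fixed $t>0$ in probability.
\end{prop}

\begin{proof}
Let $\delta\le1/4$ and $\ve r\le L$, and let $t>0$ be such that \eqref{slice} holds at $t/\ve^2$. Call a Lebesgue point $x$ good if $\Theta^\ve_r(x,t)\le\delta$ and $\abs{h^\ve(x,t)}\le L$. Since $x=h^\ve-\phi^\ve$, inequality \eqref{two} shows that two good points satisfy
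\[\abs{\phi^\ve(x,t)-\phi^\ve(y,t)}\le2\delta\left(3L+\abs{\phi^\ve(x,t)-\phi^\ve(y,t)}\right).\]
So the oscillation of $\phi^\ve(\cdot,t)$ over the good points is at most $12\delta L$. If these points carry more than half of the mass of $p^\ve(t)$, then $\abs{\phi^\ve-w^\ve}\le12\sqrt d\,\delta L$ at each of them. Therefore, for every probability density $\nu$,
\begin{equation}\label{center}
\int\nu\,(1\wedge\abs{\phi^\ve(t)-w^\ve(t)})\le12\sqrt d\,\delta L+\int(\nu+2p^\ve(t))\left(\one_{\{\Theta^\ve_r(t)>\delta\}}+\one_{\{\abs{h^\ve(t)}>L\}}\right).
\end{equation}
Take $\nu=u^\ve(t)$ and integrate in time. By \eqref{occ}, the limit superior of the terms containing $\Theta_r$ is at most $3T\P(\Theta_r>\delta)$. Let $\ve\to0$, $r\to\infty$, $\delta\to0$, and $L\to\infty$, in this order, and use \eqref{tight}. For fixed $t$, take expectations in \eqref{center} instead. The terms containing $\Theta_r$ then equal $3\P(\Theta_r>\delta)$, by \eqref{pi}.
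\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
Let $\oP_t$ be the semigroup generated by $\nabla\cdot\oa\nabla$, let $\overline{p}(t)$ be its kernel, and let
\[\tilde P^\ve_{s,t}=\theta_{-w^\ve(t)}P^\ve_{s,t}\theta_{w^\ve(s)}\;\;\textrm{and}\;\;e^\ve_g(t)=\|\tilde P^\ve_{0,t}g-\oP_tg\|_2.\]
Let $g\in C_c(\R^d)$ be a probability density, with standard family $u^\ve$. We have
\[\int e^{i\xi\cdot x}\tilde P^\ve_{0,t}g=\int u^\ve(t)e^{i\xi\cdot(x+w^\ve(t))}.\]
By Propositions~\ref{prop_char} and \ref{prop_center}, the Fourier transform of $\tilde P^\ve_{0,t}g-\oP_tg$ therefore almost surely tends to zero in $L^2(U_R\times[0,T])$, for every $R$. By \eqref{nash}, its norm on the remaining frequencies is $O(1/R)$ uniformly in $\ve$. Hence $e^\ve_g\to0$ in $L^2([0,T])$ almost surely.

Since $\norm{u^\ve(t)}_2$ is nonincreasing, this implies $\limsup_\ve\norm{u^\ve(t)}_2\le\|\oP_tg\|_2$ for every $t$. At a fixed time the Fourier transforms converge locally in $L^2$ in probability. Together these facts give $e^\ve_g(t)\to0$ in probability. By linearity and contraction, both conclusions extend from a countable set of densities to all $g\in L^2$, with a single null set. By \eqref{nash}, the same proof applies to $p^\ve$ on intervals $[\eta,T]$ with $\eta>0$. It gives, for each $t>0$,
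\begin{equation}\label{local}
\theta_{-w^\ve(t)}p^\ve(t)\to\overline{p}(t)\;\;\textrm{in $L^2(\R^d)$ in probability.}
\end{equation}

In the moving frame the source contributes $\int_0^t\tilde P^\ve_{s,t}f(s)\dd s$. Composition and contraction give
\begin{equation}\label{restart}
\|\tilde P^\ve_{s,t}\oP_sg-\oP_{t-s}\oP_sg\|_2\le e^\ve_g(s)+e^\ve_g(t).
\end{equation}
This proves both claims for sources $f(s)=\alpha(s)\oP_sg$ with $\alpha$ bounded and $g\in L^2$. These span a dense subspace of $L^2(\R^d\times[0,T])$, because each $\oP_s$ is self-adjoint and injective. The general case follows by contraction.
\end{proof}

\begin{remark}\label{rem_unique}
The arguments above apply to any linear map $\xi\mapsto G_\xi\in\mcH$ with $\E[G_\xi]=\xi$, with $\oa$ defined by its energy. The modulus of the Fourier transform of $\rho^\ve$ does not depend on the frame, so all such maps have the same energy. Thus, when $\mcE$ is finite, the minimizer $G_\xi$ is the only element of $\mcH$ with mean $\xi$.
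\end{remark}

\section{The proof of dissipation}\label{sec_diss}

The reversed environment $(\tau_{x,-t},A^*,-B)$ also satisfies \eqref{steady}. Let $\hat\mcH$ and $\hat\mcE$ be the associated objects. Then $\hat\mcH$ consists of the stationary, square integrable gradients of solutions of the \emph{forward} equation in \eqref{fb}. If $\hat\mcE$ is not finite, the means of these gradients form a proper subspace, and there is a unit vector $e$ with
\begin{equation}\label{perp}
\E[e\cdot G]=0\;\;\textrm{for every}\;\;G\in\hat\mcH.
\end{equation}
Section~\ref{sec_loc} turns \eqref{perp} into an estimate at a finite scale, and Section~\ref{sec_decay} deduces Theorem~\ref{thm_main}(ii).

\subsection{The averaged gradient of a solution}\label{sec_loc}

For $z\in\R^{d+1}$ let $\square_\ell(z)=z+(-\ell,\ell)^{d+1}$. Fix a probability density $\varphi\in C^\infty_c(\square_1(0))$, let $\varphi_\ell=\ell^{-d-1}\varphi(\cdot/\ell)$, and for a function $u$ set
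\[u_\ell(z)=\int\varphi_\ell(\cdot-z)u,\qquad V(z)=\fint_{\square_\ell(z)}u^2,\qquad\Gamma(z)=\Big(\fint_{\square_\ell(z)}\abs{\nabla u}^2\Big)^{1/2}.\]
Clearly $u_\ell^2\le cV$ and $\abs{\nabla u_\ell}\le c\Gamma$. In this section $c$ depends only on $d$, $\lambda$, $\Lambda$, and $\varphi$.

\begin{lem}\label{lem_local}
Assume \eqref{perp} and let $\delta\in(0,1)$. There are constants $\ell\ge1$ and $c_\delta$, and a random variable $Y\in[0,1]$ with $\E[Y^2]\le\delta^2$, with the following property. Almost surely, for every $z$ and every solution $u$ of the forward equation in a neighborhood of $\overline{\square_\ell(z)}$, we have at $z$ that
\[\abs{e\cdot\nabla u_\ell}\le cY\Gamma\;\;\textrm{and}\;\;V\le2u_\ell^2+c_\delta\Gamma^2+Y^2V.\]
\end{lem}

\begin{proof}
For a smooth vector field $\zeta$ and a smooth skew-symmetric matrix field $\eta$ on $\R^{d+1}$, let
\[\mcL(\zeta,\eta)=\partial_t\zeta+a^*\nabla(\nabla\cdot\zeta)-(\nabla\cdot\zeta)b+\nabla\cdot\eta.\]
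Testing the forward equation with $\nabla\cdot\zeta$ shows that $\int\nabla u\cdot\mcL(\zeta,\eta)=0$ whenever $\zeta$ and $\eta$ are compactly supported in the domain of a solution $u$. Conversely, suppose that a locally square integrable field $G$ is orthogonal to $\mcL(\zeta,\eta)$ for a countable dense set of compactly supported pairs. Then $(G,\nabla\cdot aG+b\cdot G)$ is curl-free in space-time, so $G$ is the gradient of a solution.

Given a compactly supported pair, let $F$ be a bounded random variable such that $F\int_{\mathrm{supp}\,\zeta}\abs{b}^2$ is bounded, and set
\[\psi=\int\zeta(z)F(\tau_{-z}\omega)\dd z\;\;\textrm{and}\;\;\Psi=\int\eta(z)F(\tau_{-z}\omega)\dd z.\]
Their realizations are smooth, with deterministic bounds on derivatives of every order. By stationarity, $\E[\abs{B}^2(\abs{\psi}^2+\abs{\nabla\psi}^2)]$ is bounded by a multiple of $\E[\abs{F}\int_{\mathrm{supp}\,\zeta}\abs{b}^2]$, which is finite. Thus $\mcL(\psi,\Psi)$ is the realization of some $N\in L^2(\Omega;\R^d)$. Again by stationarity,
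\[\E[G\cdot N]=\E\Big[F\int G\cdot\mcL(\zeta,\eta)\Big]\;\;\textrm{for every}\;\;G\in L^2(\Omega;\R^d).\]
Let $\mathcal{N}$ be the span of all such $N$. If $G\perp\mathcal{N}$, then each integral on the right vanishes almost surely, so $G\in\hat\mcH$. By \eqref{perp}, the constant $e$ therefore lies in $(\mathcal{N}^\perp)^\perp$, which is the closure of $\mathcal{N}$.

Choose $N\in\mathcal{N}$ with $\norm{e-N}_{L^2(\Omega)}\le\delta/4$, and let $\psi,\Psi$ now denote the corresponding linear combinations. For $\chi=\varphi_\ell(\cdot-z)$ we have
\[e\cdot\nabla u_\ell(z)=\int\big(\chi e-\mcL(\chi\psi,\chi\Psi)\big)\cdot\nabla u.\]
Every term of $\mcL(\chi\psi,\chi\Psi)-\chi N$ contains a derivative of $\chi$. So, for $\ell\ge1$ and a constant $c_N$ independent of $\ell$,
\[\abs{e\cdot\nabla u_\ell(z)}\le c\fint_{\square_\ell(z)}Z\abs{\nabla u}\;\;\textrm{with}\;\;Z=\abs{e-N}+c_N\ell^{-1}(1+\abs{B}\abs{\psi}).\]
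Fix $\ell$ so that $\E[Z^2]\le\delta^2/2$. Then fix $K$ so that the event $\{\fint_{\square_\ell(0)}\abs{b}^2>K\}$ has probability at most $\delta^2/2$. Let $Y=1$ on this event, and let $Y^2=1\wedge\fint_{\square_\ell(0)}Z^2$ elsewhere. The first estimate follows from the Cauchy--Schwarz inequality and $\abs{\nabla u_\ell}\le c\Gamma$.

The second estimate is trivial if $Y(z)=1$. Otherwise $\fint_{\square_\ell(z)}\abs{b}^2\le K$. Write $z=(x_0,t_0)$ and $m(t)=\int\kappa_\ell(\cdot-x_0)u(\cdot,t)$. Poincar\'e's inequality gives $\fint_{\square_\ell(z)}\abs{u-m}^2\le c\ell^2\Gamma^2$, and the equation gives $\int_{t_0-\ell}^{t_0+\ell}\abs{m'}\le c_{\ell,K}\Gamma$. Hence $\fint_{\square_\ell(z)}\abs{u-u_\ell(z)}^2$ is at most a constant times $\Gamma^2$, which proves the claim.
\end{proof}

\subsection{The decay of solutions}\label{sec_decay}

\begin{prop}\label{prop_decay}
If $\hat\mcE$ is not finite, then $t^{d/2}\norm{p(t)}_2^2\to0$ almost surely as $t\to\infty$.
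\end{prop}

\begin{proof}
Apply Lemma~\ref{lem_local} to $u=p$. For $L\ge\ell$ let $D=\R^d\times[2L,3L]$ and $\mu=L^{-d/2}$. By \eqref{nash} we have $p\le c\mu$ after time $L$, and
\[\int_D\Gamma^2\le c\mu\;\;\textrm{and}\;\;\int_DV\le cL\mu.\]
Let $Y'=\fint_{\square_\ell(0)}Y^2$. By \eqref{occ}, almost surely for all large $L$,
\[\int_DY^2V\le c\mu\int_0^{4L}\int pY'\le c\delta^2L\mu.\]
The Cauchy--Schwarz inequality now gives
\[\int_D\abs{e\cdot\nabla(p_\ell^2)}\le c\int_DV^{1/2}Y\Gamma\le c\delta L^{1/2}\mu\;\;\textrm{and}\;\;\int_D\abs{\nabla(p_\ell^2)}\le cL^{1/2}\mu.\]
Apply the Gagliardo--Nirenberg inequality $\norm{v}_{d/(d-1)}\le\prod_i\norm{e_i'\cdot\nabla v}_1^{1/d}$ in an orthonormal basis with $e_1'=e$, followed by H\"older's inequality in time. We obtain
\[\fint_{2L}^{3L}\norm{p_\ell^2(t)}_{d/(d-1)}\dd t\le c\delta^{1/d}L^{-(d+1)/2}.\]
Since $\norm{p_\ell(t)}_1=1$, interpolation gives $\norm{p_\ell}_2^2\le\norm{p_\ell^2}_{d/(d-1)}^{d/(d+1)}$. By Jensen's inequality, $L^{-1}\int_Dp_\ell^2\le c\delta^{1/(d+1)}\mu$. The $L^2$-norm of $p$ is nonincreasing, so the second estimate of Lemma~\ref{lem_local} yields
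\[\norm{p(4L)}_2^2\le\frac1L\int_DV\le c\left(\delta^{1/(d+1)}+c_\delta L^{-1}+\delta^2\right)L^{-d/2}.\]
Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(ii)]
If $\mcE$ is finite, then $t^{d/2}\norm{p(t)}_2^2$ has a positive limit in probability by \eqref{local}. So $\hat\mcE$ is finite, by Proposition~\ref{prop_decay}. The same implication for the reversed environment shows that $\mcE$ is finite if and only if $\hat\mcE$ is.

Now suppose that $\mcE$ is not finite, and fix a rational $\eta>0$. By \eqref{nash} and Proposition~\ref{prop_decay}, the random variables $Z_n=\sup_{\ve\le1/n}\norm{p^\ve(\eta)}_2$ are bounded and decrease to zero almost surely. For $\ve\le1/n$ and $t-s\ge\eta$,
\[\norm{P^\ve_{s,t}\kappa_\ve(\cdot-x)}_2\le Z_n^\ve(x,s).\]
By contraction we may assume that $g$ and $f$ are continuous with compact support. Replacing them by their spatial convolutions with $\kappa_\ve$ changes the solution by $o(1)$ in $L^2$. So Minkowski's inequality gives, for $t\in[\eta,T]$,
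\[\norm{\rho^\ve(t)}_2\le\int\abs{g}Z_n^\ve(\cdot,0)+\int_0^T\int\abs{f}Z_n^\ve+\eta\sup_s\norm{f(s)}_2+o(1).\]
Let $\ve\to0$ using the ergodic theorem, then $n\to\infty$, and then $\eta\to0$.
\end{proof}

\section{The convergence in law}\label{sec_law}

We first relate the tracer to the frame, and then prove Theorem~\ref{thm_law}. The symbol $\mathbf{E}$ denotes annealed expectation.

\begin{lem}\label{lem_tracer}
The annealed law of $X_{s+\sigma}-X_s$ does not depend on $s\ge0$. If $\mcE$ is finite and $0\le t_1<\dots<t_n$, then the conditional law of $(X^\ve_{t_j}+w^\ve(t_j))_j$ given $\omega$ converges in probability to the law of $(\overline{\beta}_{t_j})_j$. In particular,
\begin{equation}\label{factor}
\mathbf{E}\Big[e^{i\sum_j\xi_j\cdot X^\ve_{t_j}}\Big]=\E\Big[e^{-i\sum_j\xi_j\cdot w^\ve(t_j)}\Big]\,\E\Big[e^{i\sum_j\xi_j\cdot\overline{\beta}_{t_j}}\Big]+o(1).
\end{equation}
\end{lem}

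\begin{proof}
For bounded $\chi\ge0$ let $F=\int k_\sigma(\omega,y)\chi(y)\dd y$. Then $\mathbf{E}[\chi(X_{s+\sigma}-X_s)]=\E\int p(s)F(\cdot,s)=\E[F]$, by \eqref{pi}.

For the second claim we may assume $t_1>0$, since $X^\ve_0\to0$ and $w^\ve(0)=0$. The range of $\oP_s$ is dense, so \eqref{restart} shows that $\tilde P^\ve_{s,t}g\to\oP_{t-s}g$ in $L^2$ in probability for every $g\in L^2$. By positivity, conservation of mass, and Scheff\'e's lemma, the same holds in $L^1$ for every $g\in L^1$, and \eqref{local} holds in $L^1$. The conditional characteristic function is
\[\int e^{i\xi_n\cdot x}\tilde P^\ve_{t_{n-1},t_n}\Big(\cdots e^{i\xi_2\cdot x}\tilde P^\ve_{t_1,t_2}\big(e^{i\xi_1\cdot x}\theta_{-w^\ve(t_1)}p^\ve(t_1)\big)\Big),\]
and we pass to the limit in one operator at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_law}]
Let $L^0$ be the Polish space of measurable paths $[0,T]\to\R^d$ with the metric $\int_0^T1\wedge\abs{W-W'}$. When $\mcE$ is finite, the solution of \eqref{spde} is
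\[\mcS(W)(t)=\theta_{W_t}\Big(\oP_tg+\int_0^t\oP_{t-s}\theta_{-W_s}f(s)\dd s\Big).\]
Both $\mcS$ and $W\mapsto\theta_{-W}f$ are continuous from $L^0$ to $L^2(\R^d\times[0,T])$.

\emph{Equivalence of (b) and (c).} If $\mcE$ is not finite, then $\norm{p^\ve(T)}_2\to0$ almost surely by Section~\ref{sec_decay}. So $\abs{X^\ve_T}\to\infty$ in probability, and (b) fails. If $\mcE$ is finite, the Gaussian factor in \eqref{factor} never vanishes. L\'evy's continuity theorem then gives the equivalence and the law of $\overline{X}$.

\emph{Consequences of (c).} Take a measurable version of $W$. For a path $y$, let $y_{[n]}(t)=y(\lfloor nt\rfloor/n)$. Then $w^\ve_{[n]}\to W_{[n]}$ in law on $L^0$. By dominated convergence, the expected distance between $w^\ve$ and $w^\ve_{[n]}$ converges to that between $W$ and $W_{[n]}$, which vanishes as $n\to\infty$. Hence $w^\ve\to W$ in law on $L^0$.

It follows that the sources in the moving frame, $\theta_{-w^\ve}f$, are tight in $L^2$. The convergence in Theorem~\ref{thm_main}(i) is uniform over compact sets of sources, because the solution maps are linear and uniformly bounded. Therefore $\rho^\ve-\mcS(w^\ve)\to0$ in probability, and $\rho^\ve\to\mcS(W)$ in law. In particular (a) holds.

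\emph{(a) implies (c).} Here $g\ne0$ and $f=0$. By Theorem~\ref{thm_main}, $\mcE$ is finite and $\mcS(w^\ve)$ converges in law. Translates of a nonzero $L^2$-function converge strongly only if the translation vectors converge. Passing to subsequences that converge for almost every $t$, we see that $\mcS$ is a homeomorphism of $L^0$ onto a closed set. So $w^\ve$ converges in law on $L^0$ to some $W'$.

To pass to fixed times, let $\gamma^\ve(s,\sigma)=\E[1\wedge\abs{w^\ve(s+\sigma)-w^\ve(s)}]$. By Lemma~\ref{lem_tracer}, this differs by at most $c\sqrt\sigma+o(1)$ from $\mathbf{E}[1\wedge|X^\ve_{s+\sigma}-X^\ve_s|]$, which is independent of $s$. Comparing $s$ with $s'$ and averaging over $s'\in[0,T/2]$, we find for every $s\ge0$ and $\sigma\le T/2$ that
\begin{equation}\label{modulus}
\limsup_{\ve\to0}\gamma^\ve(s,\sigma)\le\varpi(\sigma):=2c\sqrt\sigma+\E\fint_0^{T/2}1\wedge\abs{W'_{s'+\sigma}-W'_{s'}}\dd s'.
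\end{equation}
Translation is continuous in measure, so $\varpi(\sigma)\to0$ as $\sigma\to0$.

Let $\chi$ be bounded by one and $1$-Lipschitz. Consider $\E[\chi(w^\ve(t_1),\dots,w^\ve(t_n))]$ and its average over times $t_j'\in[0,T]$ with $|t'_j-t_j|\le\eta$. By \eqref{modulus}, they differ by at most $2n\sup_{\sigma\le\eta}\varpi(\sigma)+o(1)$. The average is the expectation of a bounded continuous function on $L^0$, so it converges as $\ve\to0$. Since $\eta$ is arbitrary, the expectation at the times $t_j$ converges too. The same comparison with $\chi=1\wedge(\abs{\cdot}-R)_+$ and $R\to\infty$ proves tightness. So the finite-dimensional distributions converge, and the limit is continuous in probability by \eqref{modulus}.

\emph{The Brownian case.} Suppose that $\overline{X}$ is Brownian with covariance $C$. By \eqref{factor}, the characteristic functions of $W$ are Gaussian with $C-2\oa$ in place of $C$. They are bounded, so $C\ge2\oa$ and $W$ is Brownian. Conversely, suppose that \eqref{eq} homogenizes to an equation of the form \eqref{spde} with Brownian noise. Then (a) holds. For $f=0$ and a centered Gaussian density $g$, the barycenter of the solution of any such equation is minus its driving path. So $W$ has a Brownian law on $L^0$. Being continuous in probability, it has Brownian finite-dimensional distributions, and so does $\overline{X}$.
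\end{proof}

\appendix

\section{Drifts with a stream matrix}\label{sec_stream}

We deduce Theorem~\ref{thm_stream} from the dichotomy. The first step is to observe that the environment remains stationary in the frame of $\underline{b}$. Our convention is $(\nabla\cdot S)_j=\sum_i\partial_iS_{ij}$.

\begin{proof}[Proof of Theorem~\ref{thm_stream}]
Choose a version of $\underline{B}$ that is invariant under every spatial shift, and define
\[\underline{w}(t)=\int_0^t\underline{b}\;\;\textrm{and}\;\;\tilde\tau_{x,t}\omega=\tau_{x-\underline{w}(t),t}\omega.\]
The additivity of the integral shows that $\tilde\tau$ is a group. If a random vector $Z$ is invariant under spatial shifts then, for bounded $F$,
\[\E[F(Z,0)]=\E\int\kappa(x)F(x+Z,0)\dd x=\int\E[\kappa(x-Z)F(x,0)]\dd x=\int\E[\kappa(x-Z)F]\dd x=\E[F].\]
So $\tilde\tau$ preserves $\P$. It is ergodic, because a realization is constant for $\tilde\tau$ exactly when it is constant for $\tau$. The substitution $x\mapsto x-\underline{w}(t)$ transforms \eqref{fb} into the equations for $(\tilde\tau,A,B-\underline{B})$ and leaves $\mcH$ unchanged. We may therefore assume that $\underline{b}=0$. Then $b\cdot\nabla u=\nabla\cdot S\nabla u$ whenever $\nabla u\in L^2_{\mathrm{loc}}$.

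Let $f=0$ and $\chi\in C^\infty_c(\R^d)$. By \eqref{nash} and the ergodic theorem, almost surely and uniformly in $0\le t'\le t\le T$,
\begin{equation}\label{equi}
\abs{\int\chi(\rho^\ve(t)-\rho^\ve(t'))}^2\le c\norm{g}_2^2\int_{t'}^t\int\abs{a^\ve+S^\ve}^2\abs{\nabla\chi}^2\le c_{\chi,g}(t-t')+o(1).
\end{equation}
Taking $t'=0$ and $t$ small excludes the conclusion of Theorem~\ref{thm_main}(ii). So $\mcE$ is finite.

Let $w$ be the frame of Section~\ref{sec_frame}. We have $\partial_t\phi_i^\ve=-\nabla\cdot J_i^\ve$ with $J_i=(A^*-S)G_{e_i}\in L^1(\Omega;\R^d)$. The ergodic theorem and Lemma~\ref{lem_two} show that $\int\chi\phi^\ve(t)\to0$, boundedly for $t\le T$, for every $\chi\in C^\infty_c(\R^d)$. Since $\nabla\phi^\ve$ is bounded in $L^2_{\mathrm{loc}}$, a spatial mollification shows that $\phi^\ve\to0$ in $L^2(U_1\times[0,T])$. Now integrate \eqref{center} in time with $\nu=\kappa$, and treat the terms containing $\kappa$ by this convergence and the ergodic theorem. We find that $w^\ve\to0$ in measure on $[0,T]$, almost surely.

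Hence $\rho^\ve\to\oP_\cdot g$ in $L^2(\R^d\times[0,T])$. If $t_\ve\to t$, then $\rho^\ve(t_\ve)\rightharpoonup\oP_tg$ by \eqref{equi}. Also $\limsup\norm{\rho^\ve(t_\ve)}_2\le\|\oP_tg\|_2$, because the norm is nonincreasing in time. So the convergence holds in $C([0,T];L^2)$. Sources are included by \eqref{restart}, used with the zero frame.

Return to the original environment, with $w=\underline{w}$. If $w^\ve\to W$ in law on $C([0,T];\R^d)$, then $\theta_{-w^\ve}f$ is tight in $L^2$. As in Section~\ref{sec_law}, $\rho^\ve-\mcS(w^\ve)\to0$ in probability, now in $C([0,T];L^2)$. The last claim follows, since $\mcS$ is continuous from $C([0,T];\R^d)$ to this space.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Finite range of dependence in time}

Theorem~\ref{thm_law} turns an annealed central limit theorem into a homogenization theorem. We illustrate this with a classical regeneration argument.

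\begin{prop}
Assume \eqref{steady}, with $B$ bounded and $\E[B]=0$. Assume that the restrictions of $(a,b)$ to $\{t\le0\}$ and to $\{t\ge1\}$ are independent. Then $\mcE$ is finite, and $\rho^\ve$ converges in law on $L^2(\R^d\times[0,T])$ to the solution of \eqref{spde} with Brownian $W$.
\end{prop}

\begin{proof}
For bounded coefficients, Aronson's estimates \cite{Aro} bound $k_t$, $t\le1$, above and below by deterministic multiples of Gaussian densities with variance proportional to $t$. In particular $k_1\ge\alpha\kappa$ for some $\alpha\in(0,1)$. Generate $(X_n)_{n\ge0}$ with independent coins of success probability $\alpha$. After a success, $X_{n+1}-X_n$ has density $\kappa$. After a failure, it has density $(k_1(\tau_{X_n,n}\omega,\cdot)-\alpha\kappa)/(1-\alpha)$.

Cut the sequence of steps after every success. Given the coins, different blocks use the coefficients in time slabs at distance at least one from each other. By independence and stationarity, the blocks are independent and identically distributed under the annealed law. Their lengths are geometric and their steps have uniformly Gaussian tails. Donsker's theorem and the law of large numbers for the lengths give a Brownian limit for $X_n-nm$, where $m=\lim n^{-1}\mathbf{E}[X_n]=\mathbf{E}[X_1-X_0]$. Noninteger times are covered by the upper bound on $k_t$.

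To find $m$, let $v(x,t)=\int k_{1-t}(\tau_{x,t}\omega,y)y_i\dd y$ for $t\in[0,1)$. This function is bounded, is stationary in space, vanishes as $t\to1$, and solves
\[-\partial_tv=\nabla\cdot(a^*(\nabla v+e_i)-bv)-b_i.\]
Taking expectations as in Proposition~\ref{prop_wp} gives $m_i=\E[v(\cdot,0)]=-\E[B_i]=0$. Theorem~\ref{thm_law} applies.
\end{proof}

\subsection{Transport noise in a spatially ergodic flow}

We use the classical shear model of \cite{MdM} and \cite[Section~3]{MK}. Let $V$ be a smooth, bounded, centered stationary process on $\R$ with finite range of dependence and with $\sigma^2=\int\E[V(0)V(y)]\dd y>0$. On the path space of $V$, let $d=2$, $a=I$, and $b=(0,V(x_1+\alpha t))$. This environment is spatially ergodic, so $\underline{b}=0$.

If $\alpha=0$, an element of $\mcH$ with mean $e_2$ would satisfy $G_2=1$ and $\partial_1G_1=V$. This is impossible because the variance of $\int_0^yV$ is unbounded. So Theorem~\ref{thm_main}(ii) applies.

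If $\alpha=1$, then $h=(x_1,x_2+\psi(x_1+t))$ solves \eqref{harm} for $\psi'(y)=\int_0^\infty e^{-r}V(y-r)\dd r$. So $\mcE$ is finite, and by Remark~\ref{rem_unique} these are the coordinates of Section~\ref{sec_cor}. Since $\psi'+\psi''=V$,
\[\phi^\ve_2(x,t)=\Xi^\ve(t+\ve x_1)+O(\ve)\;\;\textrm{for}\;\;\Xi^\ve(t)=\ve\int_0^{t/\ve^2}V.\]
The paths $\Xi^\ve$ converge in law, locally uniformly, to a Brownian motion with variance $\sigma^2$, and $x_1$ is tight under $p^\ve(t)$. Hence $w^\ve(t)-(0,\Xi^\ve(t))\to0$ in probability. The limit is \eqref{spde} with nonzero Brownian noise.

\subsection{Failure of uniform convergence in time}

\begin{prop}
For $d=2$ and $a=I$ there is a smooth, bounded drift with finite $\mcE$ such that, for $f=0$ and a Gaussian density $g$, almost surely,
\[\limsup_{\ve\to0}\sup_{t\in[0,1]}\inf_{z\in\R^2}\norm{\rho^\ve(t)-\theta_z\oP_tg}_2>0.\]
\end{prop}

\begin{proof}
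Let $L_n=2^{2^n}$ for $n\ge1$, and let $\zeta\in C^\infty_c((-1,1);[0,1])$ satisfy $\zeta(0)=1$. Let $\zeta_n$ be the $L_n^2$-periodic extension of $\zeta(t/L_n^{3/2})$. Let $\Omega$ be the closure of the diagonal image of the $(x_1,t)$-plane in $\prod_n(\R/2\pi L_n\Z)\times(\R/L_n^2\Z)$, with Haar measure and coordinates $(y_n,s_n)$. The translation action is ergodic. Define
\[\psi(x_1,t)=\sum_nL_n\sin\Big(\frac{x_1+y_n}{L_n}\Big)\zeta_n(t+s_n)\;\;\textrm{and}\;\;b=(0,\partial_t\psi+\partial_1^2\psi).\]
By the Borel--Cantelli lemma, almost surely for all large $n$, the terms of index greater than $n$ vanish for $\abs{t}\le L_n^2$. In particular the sum is locally finite. The $n$th term of $b$ and each of its derivatives are $O(L_n^{-1/2})$, so $b$ is stationary, smooth, and bounded. The $n$th term of $\partial_1\psi$ is centered, with $L^2(\Omega)$-norm $O(L_n^{-1/4})$. Thus $\mcE$ is finite and, up to a constant, $h=(x_1,x_2+\psi)$.

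Let $\ve=1/L_n$, and choose $t_n\in[0,1]$ with $\zeta_n(L_n^2t_n+s_n)=1$. Since $\sum_{m<n}L_m=o(L_n)$,
\[h^\ve(x,t_n)=(x_1,x_2+\sin(x_1+y_n/L_n))+o(1)\;\;\textrm{uniformly in}\;\;x.\]
Pass to a subsequence along which $t_n\to t$ and $y_n/L_n\to y$ modulo $2\pi$. By Proposition~\ref{prop_char}, $\rho^\ve(t_n)$ converges weakly to $(\oP_tg)(x_1,x_2+\sin(x_1+y))$. This probability density is not Gaussian, so it is not a weak limit of translates of $\oP_{t_n}g$.
\end{proof}

\end{document}
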